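\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\eps}{\varepsilon}

\title{A Short Route to the Best of Both Distortion Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule that sees only rankings can be judged by its metric distortion or by its utilitarian distortion. Gkatzelis, Latifian, and Shah showed that one rule can do nearly optimally under both measures. With $m$ alternatives, their deterministic rule achieves the pair $(9+\eps,\,O(m^2/\eps))$ and their randomized rule achieves $(3+\eps,\,O(\sqrt m\log m/\eps))$.

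We prove both theorems from first principles, using three lemmas that each consist of a short chain of inequalities. The same lemmas give a deterministic rule with metric distortion $3+\eps$ in place of $9+\eps$. A further argument, which the main proof does not need, removes the logarithm from the randomized bound.
\end{abstract}

\section{Introduction}

Rankings say which alternatives an agent likes better, but not by how much. The \emph{distortion} of a voting rule measures what this omission can cost: it compares the outcome of the rule with the best alternative, for the worst cardinal preferences that agree with the rankings. Two models of these preferences are standard.

\begin{itemize}
\item In the \emph{utilitarian} world, every agent divides one unit of utility among the $m$ alternatives, and total utility should be large. The best possible distortion is $\Theta(m^2)$ for deterministic rules and $\Theta(\sqrt m)$ for randomized ones.
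\item In the \emph{metric} world, agents and alternatives are points of a metric space, and the total distance to the winner should be small. Constant distortion is possible, and the best constant for deterministic rules is $3$.
\end{itemize}

A designer may not know which model applies. Gkatzelis, Latifian, and Shah~\cite{GLS23} proved that she need not choose, by giving a deterministic rule and a randomized rule that are nearly optimal in both worlds. The purpose of this paper is to show that their result has a very short proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{llccl}
\toprule
 & Rule & Metric & Utilitarian & Proof\\
\midrule
Deterministic & Pruned Plurality Veto~\cite{GLS23} & $9+\eps$ & $(1+6/\eps)m^2$ & Corollary~\ref{cor:ppv}\\
 & Nomination Veto & $3+\eps$ & $(1+2/\eps)m^2$ & Theorem~\ref{thm:det}\\
\midrule
Randomized & Truncated Harmonic~\cite{GLS23} & $3+\eps/3$ & $12\sqrt m\,H_m/\eps$ & Theorem~\ref{thm:rand}\\
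 & Any rule of metric distortion $\rho$, modified & $\rho+2\delta$ & $\sqrt{8m}/\delta$ & Theorem~\ref{thm:nolog}\\
\bottomrule
\end{tabular}
\caption{Simultaneous upper bounds on distortion. The first and third rows imply Theorems~1 and~3 of~\cite{GLS23}, respectively. Here $H_m=\sum_{r=1}^m 1/r$.}
\end{table}

\subsection{Our Results}

Sections~\ref{sec:det} and~\ref{sec:rand} prove the two positive theorems of~\cite{GLS23} on full rankings, for the rules defined there. These sections rely on no outside result. In particular, they include a proof that Plurality Veto has metric distortion at most $3$, which the original argument imports.

\paragraph{Deterministic rules.}
The original proof deletes unpopular alternatives and needs a separate lemma to bound the damage. We build the deletion into the veto process, so that a single count over vetoes gives the bound. This yields metric distortion $3+\eps$, answering the question in~\cite{GLS23} of whether $9+\eps$ can be improved. The guarantee for Pruned Plurality Veto follows at once.

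\paragraph{Randomized rules.}
We view Truncated Harmonic as letting a random agent choose between a fixed alternative and a random offer. Its metric guarantee is then the triangle inequality, averaged over that agent. This replaces the truncated weight functions of~\cite{GLS23} and the two lemmas about them. Its utilitarian guarantee comes from one sum of squares, where the original proof derives two different estimates and takes their geometric mean.

Section~\ref{sec:nolog} is an addition. It combines our lemmas with the minimax theorem and Nash's theorem to obtain constant metric distortion together with the optimal $O(\sqrt m)$ utilitarian distortion.

\subsection{Related Work}

The closest work is~\cite{GLS23}, whose proofs are the only earlier ones we know for these theorems. We take from it the idea of discarding alternatives with low plurality score and the idea of truncating a lottery at a good alternative. Its welfare analysis also contains a sum of squares, namely the terms $a(Y)^2$ in our Lemma~\ref{lem:welfare}. Our simplification comes from keeping the terms $b(Y)^2$ as well.

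Utilitarian distortion originates with Procaccia and Rosenschein~\cite{PR06}. The deterministic bound $\Theta(m^2)$ is from~\cite{CP11,CNPS17}, and we reuse the argument for its upper half. Boutilier et al.~\cite{BCHLPS15} proved the randomized lower bound $\Omega(\sqrt m)$ and introduced the Harmonic Rule, which exploits the fact that an agent's $r$-th choice has utility at most $1/r$. Ebadian et al.~\cite{EKPS22} matched the lower bound by mixing the uniform distribution with a stable lottery~\cite{CJMW20}. Section~\ref{sec:nolog} follows their plan but replaces both ingredients.

In the metric world, Anshelevich et al.~\cite{ABEPS18} proved the deterministic lower bound of $3$. Gkatzelis, Halpern, and Shah~\cite{GHS20} attained it, and Kizilkaya and Kempe~\cite{KK22} did so with the simple Plurality Veto rule. Our Lemma~\ref{lem:veto} is their argument with different weights, and we claim no novelty for it. Weighted veto processes appear in~\cite{KK22,KK23}, and their metric distortion is bounded in~\cite{BFGT24,KK25}. What we add is the choice of weights. Lemma~\ref{lem:cost} adapts the usual analysis of Random Dictatorship~\cite{AP17,FFG16}. Randomized rules can achieve metric distortion $2.753$~\cite{CRWW24}, and a recent preprint reaches $2.1248$~\cite{CFHRWY26}.

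\section{Preliminaries}

There is a set $\N$ of $n$ agents and a set $\A$ of $m$ alternatives. Agent $i$ has a strict ranking $\succ_i$ of $\A$, in which $Y$ has position $r_i(Y)$ and $\tp(i)$ comes first. We write $X\succeq_i Y$ if $X\succ_i Y$ or $X=Y$. The \emph{plurality score} of $Y$ is the number of agents with $\tp(i)=Y$. A \emph{voting rule} maps the rankings to a possibly random alternative.

\subsection{Metric Framework}

A pseudometric $d$ on $\N\cup\A$ is \emph{consistent} if $X\succ_i Y$ implies $d(i,X)\le d(i,Y)$. The social cost of $Y$ is $\SC(Y)=\sum_{i\in\N}d(i,Y)$. A rule has \emph{metric distortion} at most $\rho$ if its outcome $Z$ satisfies $\E[\SC(Z)]\le\rho\cdot\SC(W)$ for all rankings, all consistent $d$, and all $W\in\A$.

\subsection{Utilitarian Framework}

A utility profile $u$ consists of functions $u_i:\A\to\mathbb R_{\ge0}$ with $\sum_Y u_i(Y)=1$. It is \emph{consistent} if $X\succ_i Y$ implies $u_i(X)\ge u_i(Y)$. In that case
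\begin{equation}\label{eq:basic}
u_i(\tp(i))\ge \frac1m\qquad\text{and}\qquad u_i(Y)\le\frac1{r_i(Y)}.
\end{equation}
We measure welfare per agent, as $s(Y)=\frac1n\sum_{i\in\N}u_i(Y)$, so that $\sum_Y s(Y)=1$. A rule has \emph{utilitarian distortion} at most $D$ if its outcome $Z$ satisfies $s(W)\le D\cdot\E[s(Z)]$ for all rankings, all consistent $u$, and all $W\in\A$.

\section{A Deterministic Voting Rule}\label{sec:det}

In Plurality Veto~\cite{KK22}, each alternative starts with its plurality score. The agents, in turn, subtract one point from their least preferred alternative with a positive score, and the alternative that loses the final point wins. We let all agents veto, but only some of them nominate.

\begin{definition}[Nomination Veto]
Let $K\subseteq\N$ be a set of $k\ge1$ \emph{nominators}. Each $j\in K$ places $n$ tokens on $\tp(j)$. Then each agent of $\N$, in turn, removes $k$ tokens one at a time, always from her least preferred alternative that still has a token. The alternative holding the last of the $nk$ tokens wins.
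\end{definition}

If $K=\N$, every agent removes $n$ tokens from a single pile, and the process is Plurality Veto.

\begin{lemma}\label{lem:veto}
The winner $X$ of Nomination Veto satisfies $\SC(X)\le(1+2n/k)\,\SC(W)$ for every $W\in\A$. In particular, Plurality Veto has metric distortion at most $3$.
\end{lemma}

\begin{proof}
Suppose that $i$ removes a token placed by $j$. At that moment $X$ still has a token, so $X\succeq_i\tp(j)$. Since also $\tp(j)\succeq_j W$,
\[
d(i,X)\le d(i,\tp(j))\le d(i,W)+d(W,j)+d(j,\tp(j))\le d(i,W)+2\,d(j,W).
\]
Sum over all tokens. Every agent removes $k$ of them and every nominator places $n$, so $k\,\SC(X)\le k\,\SC(W)+2n\,\SC(W)$.
\end{proof}

For $\gamma\in(0,1)$, call an alternative \emph{popular} if its plurality score is at least $\gamma n/m$. Let $K_\gamma$ be the set of agents whose top choice is popular.

\begin{theorem}\label{thm:det}
Nomination Veto with nominators $K_\gamma$ has metric distortion at most $1+2/(1-\gamma)$ and utilitarian distortion at most $m^2/\gamma$. For any $\eps>0$, the choice $\gamma=\eps/(2+\eps)$ makes these bounds $3+\eps$ and $(1+2/\eps)m^2$.
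\end{theorem}

\begin{proof}
The unpopular alternatives have at most $\gamma n$ first places in total. Hence $|K_\gamma|\ge(1-\gamma)n$, and Lemma~\ref{lem:veto} gives the metric bound. The winner $X$ holds a token, so it is popular. By~\eqref{eq:basic}, $s(X)\ge\gamma/m^2$, whereas $s(W)\le1$ for all $W$.
\end{proof}

Pruned Plurality Veto~\cite{GLS23} sets $\gamma=\eps/(6+\eps)$ and runs Plurality Veto on the rankings restricted to the popular alternatives.

\begin{corollary}\label{cor:ppv}
Pruned Plurality Veto has metric distortion at most $9+\eps$ and utilitarian distortion at most $(1+6/\eps)m^2$.
\end{corollary}

\begin{proof}
Its winner $X'$ is popular, so again $s(X')\ge\gamma/m^2$. The winner $X$ in Theorem~\ref{thm:det} is also popular, so Lemma~\ref{lem:veto} for the restricted rankings gives $\SC(X')\le3\,\SC(X)$. The metric distortion is thus at most $3\,(1+2/(1-\gamma))=9+\eps$.
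\end{proof}

\section{A Randomized Voting Rule}\label{sec:rand}

Fix an alternative $\hX$, called the \emph{anchor}, and a distribution $q_i$ over $\A$ for each agent $i$. The \emph{choice with offers $q$} is the following random alternative $Z$: pick an agent $i$ uniformly at random, draw $Y$ from $q_i$, and let $Z$ be whichever of $Y$ and $\hX$ agent $i$ prefers.

\begin{definition}[Truncated Harmonic~\cite{GLS23}]
Let $0<\eps\le6$, and let $\hX$ be the winner of Plurality Veto. With probability $\eps/6$, return the choice with offers $q_i(Y)=1/(H_m r_i(Y))$. Otherwise return $\hX$.
\end{definition}

Given the agent $i$, this returns each $Y\succ_i\hX$ with probability $\eps/(6H_m r_i(Y))$ and returns $\hX$ with the remaining probability. It is therefore exactly the rule of~\cite{GLS23}.

\begin{theorem}\label{thm:rand}
Truncated Harmonic has metric distortion at most $3+\eps/3$ and utilitarian distortion at most $12\sqrt m\,H_m/\eps$.
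\end{theorem}

Each bound takes one lemma, and both lemmas hold for an arbitrary anchor.

\subsection{Metric Distortion Guarantees}

\begin{lemma}\label{lem:cost}
Let $i$ be a uniformly random agent, and let $Z$ be a random alternative that always satisfies $Z\succeq_i\hX$. Then $\E[\SC(Z)]\le\SC(\hX)+2\,\SC(W)$ for every $W\in\A$.
\end{lemma}

\begin{proof}
We have $d(W,Z)\le d(i,W)+d(i,Z)\le d(i,W)+d(i,\hX)$, and so
\[
\SC(Z)\le\SC(W)+n\,d(W,Z)\le\SC(W)+n\,d(i,W)+n\,d(i,\hX).
\]
The last two terms have expectations $\SC(W)$ and $\SC(\hX)$.
\end{proof}

By Lemmas~\ref{lem:cost} and~\ref{lem:veto}, the expected cost of Truncated Harmonic is at most
\[
\SC(\hX)+\frac\eps6\cdot2\,\SC(W)\le\Big(3+\frac\eps3\Big)\SC(W).
\]
This is the first claim of Theorem~\ref{thm:rand}.

\subsection{Utilitarian Distortion Guarantees}

\begin{lemma}\label{lem:welfare}
Let $u$ be consistent, and suppose that $q_i(Y)\ge c\,u_i(Y)$ for all $i$ and $Y$, where $c>0$. Then the choice $Z$ with offers $q$ satisfies $\E[s(Z)]\ge\frac c2\,\|s\|_2^2$.
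\end{lemma}

\begin{proof}
Write $s(Y)=a(Y)+b(Y)$, where
\[
a(Y)=\frac1n\sum_{i:\,Y\succ_i\hX}u_i(Y)\le s(Y)
\qquad\text{and}\qquad
b(Y)=\frac1n\sum_{i:\,\hX\succeq_i Y}u_i(Y)\le s(\hX).
\]
When offered $Y$, the agents in the first sum choose $Y$ and those in the second choose $\hX$. Therefore
\[
\E[s(Z)]\ \ge\ c\sum_Y\big(a(Y)\,s(Y)+b(Y)\,s(\hX)\big)
\ \ge\ c\sum_Y\big(a(Y)^2+b(Y)^2\big)
\ \ge\ \frac c2\sum_Y s(Y)^2.\qedhere
\]
\end{proof}

By~\eqref{eq:basic}, the harmonic offers satisfy the hypothesis with $c=1/H_m$. Now $\|s\|_2\ge s(W)$ for every $W$, and $\|s\|_2\ge1/\sqrt m$ because the $m$ entries of $s$ sum to $1$. So the expected welfare of Truncated Harmonic is at least
\[
\frac\eps6\cdot\frac{\|s\|_2^2}{2H_m}\ \ge\ \frac{\eps}{12\sqrt m\,H_m}\,s(W).
\]
This completes the proof of Theorem~\ref{thm:rand}. \qed

\section{Removing the Logarithm}\label{sec:nolog}

The theorems of~\cite{GLS23} are now proved. In this section we go beyond them, with the help of two classical facts. The minimax theorem~\cite{vN28} says that $\max_v\min_u F(v,u)=\min_u\max_v F(v,u)$ when $v$ and $u$ range over nonempty polytopes and $F$ is bilinear. Nash's theorem~\cite{Nash51} says that every finite game has an equilibrium in independent mixed strategies.

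\begin{theorem}\label{thm:nolog}
Suppose that some voting rule has metric distortion at most $\rho$. Then, for each $\delta\in(0,1/2]$, there is a rule with metric distortion at most $\rho+2\delta$ and utilitarian distortion at most $\sqrt{8m}/\delta$.
\end{theorem}

Plurality Veto gives the pair $(3+\eps,\,O(\sqrt m/\eps))$ for $0<\eps\le1$. The rule of~\cite{CRWW24}, with $\delta=1/10$, gives metric distortion below $3$ and utilitarian distortion $O(\sqrt m)$.

Fix the rankings and an anchor $\hX$. Call a random alternative \emph{admissible} if it can be generated together with a uniformly random agent who always weakly prefers it to $\hX$. Lemma~\ref{lem:cost} bounds the cost of every such alternative. We construct two of them, neither of which depends on the true utilities. The first stands in for the uniform distribution in~\cite{EKPS22}.

\begin{lemma}\label{lem:floor}
There is an admissible $Z_1$ such that $\E[s(Z_1)]\ge1/(2m)$ for every consistent $u$.
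\end{lemma}

\begin{proof}
The consistent utility profiles form a polytope, and each such profile $v$ can serve as a family of offers. Let $F(v,u)$ be the expected welfare, under $u$, of the choice with offers $v$. The function $F$ is bilinear, and Lemma~\ref{lem:welfare} with $c=1$ gives $F(u,u)\ge1/(2m)$ for every $u$. By the minimax theorem, a single $v$ has $F(v,u)\ge1/(2m)$ for every $u$. Let $Z_1$ be the choice with offers $v$.
\end{proof}

The second stands in for the stable lottery. It comes from a game in which alternatives pay a fee to run for election, in the spirit of citizen-candidate models~\cite{OS96}. Ordinary stable lotteries can likewise be described as a random agent's favorite from a random set; see~\cite{CFHRWY26}.

\begin{lemma}\label{lem:entry}
For every $\mu>0$, there is an admissible $Z_2$ such that $s(W)\le\mu+s(\hX)+\E[s(Z_2)]/\mu$ for every consistent $u$ and every $W\in\A$.
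\end{lemma}

\begin{proof}
Each alternative $Y\ne\hX$ is a player who either enters or stays out. Let $S$ consist of $\hX$ and the entrants. Staying out pays $0$. Entering pays the fraction of agents whose favorite in $S$ is $Y$, minus $\mu$. Fix a Nash equilibrium, in which $Y$ enters with probability $x_Y$. Draw $S$ from it, independently draw a uniformly random agent $i$, and let $Z_2$ be her favorite in $S$. This is admissible because $\hX\in S$.

For $Y\neq\hX$, let $p_Y$ be the probability that $Y$ is the favorite of $i$ in $S\cup\{Y\}$. This event is independent of whether $Y$ enters. Entering pays $p_Y-\mu$ in expectation, so $p_Y\ge\mu$ if $x_Y>0$, and $p_Y\le\mu$ if $x_Y<1$. Thus
\[
\Pr[Z_2=Y]=x_Y\,p_Y\ge\mu x_Y
\qquad\text{and}\qquad
\Pr[Y\succ_i Z_2]=(1-x_Y)\,p_Y\le\mu.
\]
Also $\Pr[\hX\succ_i Z_2]=0$. Every $W$ satisfies $u_i(W)\le\mathbf 1[W\succ_i Z_2]+\sum_{Y\in S}u_i(Y)$. Taking expectations, and using the independence of $i$ and $S$, we get
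\[
s(W)\le\mu+s(\hX)+\sum_{Y\ne\hX}x_Y\,s(Y)\le\mu+s(\hX)+\frac{\E[s(Z_2)]}{\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Draw $\hX$ from the given rule and set $\mu=1/\sqrt{2m}$. Return $\hX$ with probability $1-\delta$, and each of $Z_1$ and $Z_2$ with probability $\delta/2$. By Lemma~\ref{lem:cost}, the expected cost is at most $\E[\SC(\hX)]+2\delta\,\SC(W)\le(\rho+2\delta)\,\SC(W)$.

For the welfare, condition on $\hX$. Lemma~\ref{lem:floor} says that $\mu^2\le\E[s(Z_1)]$. Multiplying the bound of Lemma~\ref{lem:entry} by $\delta\mu/2$, which is at most $1-\delta$, gives
\[
\frac{\delta\mu}2\,s(W)\le(1-\delta)\,s(\hX)+\frac\delta2\,\E[s(Z_1)]+\frac\delta2\,\E[s(Z_2)].
\]
The right side is the expected welfare of the rule given $\hX$, and $2/(\delta\mu)=\sqrt{8m}/\delta$.
\end{proof}

\section{Discussion}

Truncation at an anchor costs little in either world. It keeps the expected social cost within twice the optimum of the anchor's cost, and it retains half of the bound $c\,\|s\|_2^2$ that the untruncated offers would give. These two facts, together with the veto count, account for the randomized theorem of~\cite{GLS23}.

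Some questions remain. The rule of Theorem~\ref{thm:nolog} is defined through a Nash equilibrium, and we have not studied its running time. An explicit rule with the same guarantee would be preferable. We also do not know the best dependence on $\delta$ in that theorem. Finally, we have considered only full rankings. For top-$t$ ballots,~\cite{GLS23} leaves a gap between its randomized upper and lower bounds, and the view of a rule as an agent's choice among offers may help to narrow it.

\end{document}
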